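# Noncommutative Scalar Modes of Charged Black Holes: Exact Reduction and Quadratic Fine Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the angular twist, with deformation parameter $a$, changes the spectrum of a charged scalar field around a stationary axisymmetric black hole. On such backgrounds the Seiberg–Witten map can be summed to all orders. Its only effect is a toroidal magnetic field proportional to $a\,\mathbf E\cdot\mathbf B$, and the quasinormal spectrum is even in $a$. For the electric Reissner–Nordström black hole the spectrum is exactly the commutative one, so the Zeeman-like splitting reported for it does not occur. The twist does change the spectrum when the hole rotates or also carries magnetic charge, unless the scalar charge equals the charge used in the gauge kinetic term. On Kerr–Newman it strictly lowers the largest mass of a stationary scalar cloud for every $a\neq0$. On dyonic Reissner–Nordström it splits the quasinormal multiplets by a term proportional to $a^2m^2$. We express this term through radial integrals for any subextremal black hole and evaluate it in closed form near extremality.

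## 1 Introduction

A disturbed black hole settles down through damped oscillations, its quasinormal modes (QNMs), whose frequencies depend on the background and not on the disturbance [1]. Around a spherical black hole they are independent of the azimuthal number $m$. A dependence on $m$ would therefore be a clean signal of a space-time structure with a preferred axis.

Dimitrijević Ćirić, Konjik and Samsarov [2] proposed a noncommutative (NC) model with such an axis. They deformed scalar electrodynamics by a twist built from $\partial_t$ and $\partial_\varphi$ and expanded it to first order with the Seiberg–Witten (SW) map. For the near-extremal Reissner–Nordström (RN) black hole they found a splitting of the QNMs proportional to $am$. The same splitting was later reported away from extremality [3]. In [4] the expansion of the scalar equation on RN was found to stop at second order, and the first-order terms were described by an effective metric, which was also examined in other coordinates.

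Related work concerns the background itself. Killing twists leave symmetric solutions of twisted gravity undeformed [5]. Požar [6] and Bokulić and Požar [7] found first-order SW corrections to Kerr–Newman and dyonic black holes, and [7] notes that these vanish for a purely electric or purely magnetic static potential. As far as we know, the scalar spectrum of the model has not been determined on rotating or dyonic backgrounds.

In Section 2 we sum the SW map for every stationary axisymmetric potential. In Section 3 we show that the spectrum is even in $a$, and that it is undeformed when $\mathbf E\cdot\mathbf B=0$. This gives the RN spectrum for all $a$ and $Q/M$ and corrects the conclusion of [2,3]. We then prove that the Kerr–Newman spectrum is deformed. These results are exact in $a$. In Section 4 we find the splitting that does occur, on the dyonic RN black hole, as a coefficient of the perturbation series in $a$. Its closed form is (4.13). Section 5 discusses the scope of the results, and the Appendix contains the estimates for the near-extremal limit. We set $G=1$.

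## 2 Scalar $U(1)_\star$ gauge theory from the angular twist

The twist defines the product

$$
f_1\star f_2=f_1\exp\Big[\frac{ia}{2}\big(\overleftarrow{\partial_t}\overrightarrow{\partial_\varphi}-\overleftarrow{\partial_\varphi}\overrightarrow{\partial_t}\big)\Big]f_2 . \tag{2.1}
$$

We call a field *invariant* if its components do not depend on $t$ and $\varphi$. If one factor is invariant, (2.1) is the ordinary product. The metric is fixed and invariant.

Let $A$ be the commutative potential and $\hat A^{(q)}$ the SW image of $qA$. The action is

$$
S=\int d^4x\sqrt{-g}\Big[(D_\mu\hat\phi)^+\star D^\mu\hat\phi-\mu^2\hat\phi^+\star\hat\phi-\frac1{4q_0^2}\hat F^{(q_0)}_{\mu\nu}\star\hat F^{(q_0)\mu\nu}\Big],\qquad D\hat\phi=d\hat\phi-i\hat A^{(q)}\star\hat\phi . \tag{2.2}
$$

The scalar and gauge parts are separately gauge invariant, so the charge $q_0$ in the kinetic term need not equal $q$. This freedom is familiar from the NC Standard Model [8]. The action of [2] has $q_0=q$, and the limit $q_0\to0$ gives the ordinary Maxwell term.

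### 2.1 Seiberg–Witten map

To all orders, the map is the solution of [9]

$$
\partial_a\hat A_\mu=-\tfrac14\Theta^{\rho\sigma}\{\hat A_\rho,\partial_\sigma\hat A_\mu+\hat F_{\sigma\mu}\}_\star ,\qquad
\partial_a\hat\phi=-\tfrac14\Theta^{\rho\sigma}\hat A_\rho\star(\partial_\sigma\hat\phi+D_\sigma\hat\phi), \tag{2.3}
$$

with $\Theta^{t\varphi}=-\Theta^{\varphi t}=1$ and initial values $qA$ and $\phi$. The first order is the map used in [2].

Let $A$ be invariant. By induction every order of $\hat A$ is invariant, so the stars in (2.3) can be dropped and $\hat F_{\sigma\mu}=-\partial_\mu\hat A_\sigma$ for $\sigma=t,\varphi$. The equations become

$$
\partial_a\hat A=\tfrac12(\hat A_t\,d\hat A_\varphi-\hat A_\varphi\,d\hat A_t),\qquad
\partial_a\hat\phi=-\tfrac12(\hat A_t\partial_\varphi-\hat A_\varphi\partial_t)\hat\phi .
$$

The right-hand side of the first has no $dt$ or $d\varphi$ component. Hence $\hat A_t$ and $\hat A_\varphi$ do not depend on $a$, and both equations integrate at once:

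$$
\hat A^{(q)}=qA+aq^2C,\qquad C=\tfrac12(A_t\,dA_\varphi-A_\varphi\,dA_t), \tag{2.4}
$$

$$
\hat\phi(t,r,\theta,\varphi)=\phi\big(t+\tfrac{aq}2A_\varphi,\ r,\ \theta,\ \varphi-\tfrac{aq}2A_t\big). \tag{2.5}
$$

On a mode $e^{-i\omega t+im\varphi}$, (2.5) is multiplication by $\exp[-\frac{iaq}2(\omega A_\varphi+mA_t)]$. This factor is smooth, nowhere zero and entire in $\omega$, so $\phi$ and $\hat\phi$ have the same spectrum.

### 2.2 Exact equations of motion

Let $\mathcal A=\mathcal A_tdt+\mathcal A_\varphi d\varphi$ be an invariant solution of the ordinary Maxwell equations, and let $C$ be built from it as in (2.4). Put $A=\mathcal A-aq_0C$. This leaves the $t$ and $\varphi$ components unchanged, so (2.4) gives $\hat A^{(q_0)}=q_0\mathcal A$. Star commutators of invariant fields vanish. Therefore $A$, with $\hat\phi=0$, solves the NC Maxwell equations exactly.

The scalar field on this background couples to $\hat A^{(q)}=q\mathcal A+aq(q-q_0)C$. This potential is invariant, so the linear scalar equation is

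$$
(\nabla-iq\mathcal A-i\epsilon C)^2\hat\phi+\mu^2\hat\phi=0,\qquad \epsilon=a\,q\,(q-q_0). \tag{2.6}
$$

The prescription of [2], in which $A$ is simply fixed to be the black hole potential $\mathcal A$, is the case $\epsilon=aq^2$. Equation (2.6) is polynomial in $a$ and makes sense for every real $a$.

With $\mathcal F=d\mathcal A$ we have

$$
dC=d\mathcal A_t\wedge d\mathcal A_\varphi,\qquad \mathcal F\wedge\mathcal F=-2\,dC\wedge dt\wedge d\varphi . \tag{2.7}
$$

The whole deformation is thus an $r\theta$ component of the field strength. It is a toroidal magnetic field proportional to $\mathbf E\cdot\mathbf B$.

## 3 Scalar field in black hole backgrounds

### 3.1 General properties of the spectrum

Consider an exterior metric

$$
ds^2=\mathcal N^2dt^2-\rho^2(d\varphi-\varpi\,dt)^2-\sigma_{ij}dx^idx^j,\qquad x^i=(r,\theta),
$$

whose $(r,\theta)$ domain is simply connected. For $\hat\phi=e^{-i\omega t+im\varphi}\psi(r,\theta)$, equation (2.6) reads $L_\epsilon\psi=0$, where

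$$
L_\epsilon=-\frac1{\sqrt{-g}}(\partial_i-i\epsilon C_i)\sqrt{-g}\,\sigma^{ij}(\partial_j-i\epsilon C_j)+\mu^2+\frac{(m-q\mathcal A_\varphi)^2}{\rho^2}-\frac{(\omega-\Omega)^2}{\mathcal N^2} \tag{3.1}
$$

and $\Omega=\varpi(m-q\mathcal A_\varphi)-q\mathcal A_t$. We assume that $\Omega$ is bounded, as it is for the dyonic Kerr–Newman family.

For $\operatorname{Im}\omega>2(|\operatorname{Re}\omega|+\sup|\Omega|)$, the last term of (3.1) has a positive real part comparable to its modulus. The Lax–Milgram lemma then inverts $L_\epsilon$ on functions of finite energy. The kernel $\mathcal G_\epsilon(\omega;x,x')$ of the inverse is the retarded Green function. The QNM frequencies are the poles of its continuation in $\omega$, wherever that continuation exists.

With respect to the bilinear form $\int\psi_1\psi_2\sqrt{-g}\,d^2x$, the transpose of $L_\epsilon$ is $L_{-\epsilon}$. Hence

$$
\mathcal G_\epsilon(\omega;x,x')=\mathcal G_{-\epsilon}(\omega;x',x). \tag{3.2}
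$$

If $\mathcal F\wedge\mathcal F=0$, then $C=d\Xi$ by (2.7), and

$$
\mathcal G_\epsilon(\omega;x,x')=e^{i\epsilon\Xi(x)}\,\mathcal G_0(\omega;x,x')\,e^{-i\epsilon\Xi(x')}. \tag{3.3}
$$

Both identities persist under continuation in $\omega$, and we conclude:

*For each $m$, the QNM spectrum is unchanged under $a\to-a$. In particular, a simple frequency that varies smoothly with $a$ has no term linear in $a$. If $\mathbf E\cdot\mathbf B=0$, the spectrum does not depend on $a$.*

### 3.2 The Reissner–Nordström background

Here $\mathcal A=-Q\,dt/r$, so $C=0$. The spectrum is the commutative one for all $a$, $q_0$, $q$, $\mu$ and $Q/M$.

To compare with earlier work, write $\eta=qQ$, $f=1-2M/r+Q^2/r^2$ and $\phi=R(r)e^{-i\omega t}Y_l^m$. By (2.5), $\hat R=e^{ima\eta/2r}R$ solves the commutative radial equation. The exact equation for $R$ is therefore

$$
\frac{(r^2fR')'}{r^2}+\Big[\frac{(\omega-\eta/r)^2}{f}-\frac{l(l+1)}{r^2}-\mu^2\Big]R-\frac{ima\eta}{r^2}\Big(fR'+\tfrac12f'R\Big)-\frac{m^2a^2\eta^2f}{4r^4}R=0 . \tag{3.4}
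$$

Without its last term, this is precisely the radial equation of [2,3]. The last term has the form found in [4], but the summed map gives half the coefficient stated in Eq. (18) there.

Truncation does not restore a linear splitting. If the last term is dropped, the equation for $\hat R$ is the commutative one plus $m^2a^2\eta^2f\hat R/4r^4$. The factor $e^{ima\eta/2r}$ is analytic at the horizon and at infinity, so it preserves both boundary conditions. The truncated spectrum thus depends only on $(am)^2$.

The splitting of [2] can be traced to the near-horizon approximation in its Section 5. In that region $fR'$ and $\frac12f'R$ are of the same order, but only the second was kept. We have not traced the linear term in the numerical results of [3]. It is excluded by the same argument.

### 3.3 The Kerr–Newman background

Let the black hole be subextremal, with rotation parameter $a_K$ and $a_KQ\ne0$. Put $\Sigma=r^2+a_K^2\cos^2\theta$ and $\Delta=r^2-2Mr+a_K^2+Q^2$. Then

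$$
\mathcal A=-\frac{Qr}{\Sigma}(dt-a_K\sin^2\theta\,d\varphi),\qquad C=C_\theta\,d\theta,\qquad C_\theta=-\frac{a_KQ^2r^2\sin\theta\cos\theta}{\Sigma^2}.
$$

This $C$ is not closed. We show that it changes the spectrum by examining stationary clouds [10]. These are the finite-energy modes at the real frequency $\omega_c=(a_Km+\eta r_+)/(r_+^2+a_K^2)$.

Let $K=\omega_c(r^2+a_K^2)-a_Km-\eta r$, which vanishes at $r_+$. A cloud is an eigenfunction, with eigenvalue $-\mu^2$, of the Hermitian form

$$
\mathcal E_\epsilon[\psi]=\int\Big[\Delta|\partial_r\psi|^2+|(\partial_\theta-i\epsilon C_\theta)\psi|^2+\Big(\big(a_K\omega_c\sin\theta-\tfrac m{\sin\theta}\big)^2-\frac{K^2}\Delta\Big)|\psi|^2\Big]\sin\theta\,dr\,d\theta
$$

with norm $\|\psi\|^2=\int\Sigma|\psi|^2\sin\theta\,dr\,d\theta$. Assume

$$
\omega_c(M\omega_c-\eta)>0, \tag{3.5}
$$

which holds for all large $|m|$.

The function $K^2/\Delta$ is bounded at the horizon, and at infinity it equals $\omega_c^2r^2+2\omega_c(M\omega_c-\eta)r+O(1)$. On bounded ranges of $r$ the form domain embeds compactly in $L^2$, since $\Delta|\partial_r\psi|^2$ behaves near $r_+$ like the radial energy at the origin of a plane. The spectrum below $-\omega_c^2$ is therefore discrete.

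Take a trial function $Y_l^m(\theta,0)\,u(r/L)$ with $u$ smooth and supported in $(1,2)$. Its Rayleigh quotient is $-\omega_c^2-c/L+O(L^{-2})$, with $c>0$ by (3.5). So for every $\epsilon$ there is a ground state $\psi_\epsilon$, with eigenvalue $-\mu_*^2(\epsilon)<-\omega_c^2$. The number $\mu_*(\epsilon)$ is the largest mass for which a cloud with the given $m$ exists.

The diamagnetic inequality [11] gives $\mathcal E_\epsilon[\psi]\ge\mathcal E_0[|\psi|]$, and hence $\mu_*(\epsilon)\le\mu_*(0)$. Suppose equality holds. Then $|\psi_\epsilon|$ minimizes $\mathcal E_0$, so by the strong maximum principle it is positive in the interior. Writing $\psi_\epsilon=|\psi_\epsilon|e^{i\vartheta}$, equality forces $d\vartheta=\epsilon C$. This is impossible for $\epsilon\ne0$. Thus

$$
|\omega_c|<\mu_*(\epsilon)<\mu_*(0)\qquad\text{for every real }\epsilon\neq0 . \tag{3.6}
$$

At $\mu=\mu_*(0)$ the commutative field has a mode of frequency $\omega_c$, and the NC field has none.

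## 4 Solutions for QNMs of the dyonic black hole

We now take the RN metric with $r^2f=\Delta=(r-r_+)(r-r_-)$, where

$$
r_\pm=M\pm\varrho,\qquad \varrho=\sqrt{M^2-Q^2-P^2}>0 .
$$

Its surface gravity is $\kappa=\varrho/r_+^2$. Put $z=\cos\theta$, $\eta=qQ$ and $n=qP$, with $2n\in\mathbb Z$ and $\eta n\ne0$.

We use $\mathcal A=-Q\,dt/r-Pz\,d\varphi$. Passing to the two regular monopole gauges changes $C$ by an exact form and only multiplies each mode by a smooth factor. Up to the differential of a smooth function,

$$
\epsilon C=b\,h(r)\,dz,\qquad h=\frac1r-\frac1{r_+},\qquad b=\epsilon QP=a\,\eta\,n\Big(1-\frac{q_0}q\Big). \tag{4.1}
$$

### 4.1 The shift at second order

Let $\Lambda$ be the monopole Laplacian on the sphere. Its eigenfunctions $|jm\rangle$ have eigenvalues $\lambda_j=j(j+1)-n^2$, with $j=|n|,|n|+1,\dots$ [12]. The term (4.1) replaces $\Lambda$ by $e^{ibhz}\Lambda e^{-ibhz}$. Since $[z,[z,\Lambda]]=-2(1-z^2)$, equation (2.6) becomes

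$$
\Big(-\partial_r\Delta\partial_r-\frac{r^2(\omega r-\eta)^2}{\Delta}+\mu^2r^2+\Lambda+ibh\,[z,\Lambda]+b^2h^2(1-z^2)\Big)\Psi=0 . \tag{4.2}
$$

Denote by $T_j(\omega)$ the radial operator in (4.2) at $b=0$ and $\Lambda=\lambda_j$.

Set $y=(r-M)/\varrho$ and continue the equation to the ray $y=1+is$, $s\ge0$. For $\operatorname{Re}\sqrt{\omega^2-\mu^2}>0$, the outgoing solution decays exponentially on this ray and the incoming one grows. At the horizon, the ingoing condition is

$$
\Psi=(y-1)^{\alpha/2}\times(\text{analytic}),\qquad \alpha=-\frac i\kappa\Big(\omega-\frac\eta{r_+}\Big).
$$

We assume $\alpha\notin\mathbb Z$ and define $\langle R_1,R_2\rangle=\int R_1R_2\,dy$ along the ray, taking the Hadamard finite part at $y=1$. Only non-integer powers of $y-1$ occur there, so integration by parts gives no boundary terms and $T_j$ is symmetric. Pairings of this kind are a standard tool of QNM perturbation theory [13].

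Variation of constants gives the usual alternative for $T_j\Phi=F$ with these boundary conditions. If $\omega$ is not a QNM frequency of $T_j$, there is a unique solution. If it is, with mode $R$, a solution exists exactly when $\langle R,F\rangle=0$.

Let $\omega_0$ be a frequency of $T_j$ with mode $R$. We assume that it is simple, meaning $\langle R,\partial_\omega T_jR\rangle\ne0$, and that it is not a frequency of any $T_{j'}$ with $0<|j'-j|\le2$. We look for

$$
\omega=\omega_0+b\,\omega_1+b^2\omega_2+\dots,\qquad \Psi=R\,|jm\rangle+b\Psi_1+b^2\Psi_2+\dots .
$$

The operator $z$ preserves $m$ and changes $j$ by at most one. Put $J=j+\frac12$ and label the neighbours $j'=j\pm1$ by $x=\pm J$. Then $d_x=\lambda_{j'}-\lambda_j=1+2x$. For $z_x=\langle j'm|z|jm\rangle$, the Clebsch–Gordan coefficients give

$$
d_x|z_x|^2=Z(x;m^2,n^2),\qquad
Z(x;A,B)=\frac{\big((x+\frac12)^2-A\big)\big((x+\frac12)^2-B\big)}{x(x+1)(2x+1)} . \tag{4.3}
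$$

Here and below the term $x=-J$ is omitted when $j=|n|$. The double commutator above yields the sum rule $\langle jm|1-z^2|jm\rangle=\sum_xd_x|z_x|^2$.

At order $b$, the diagonal element of $[z,\Lambda]$ vanishes. Hence $\omega_1=0$, and the components of $\Psi_1$ along $j\pm1$ are $i\,d_xz_x\,T_{j'}^{-1}hR$.

At order $b^2$, the components with $j'\neq j$ can be solved by assumption. The component along $j$ is solvable exactly when

$$
\omega_2=-\frac{\sum_{x=\pm J}Z(x;m^2,n^2)\,I_x}{\langle R,\partial_\omega T_jR\rangle},\qquad
I_x=\langle hR,hR\rangle-d_x\langle hR,T_{j'}^{-1}hR\rangle . \tag{4.4}
$$

The expansion of $\alpha(\omega)$ adds a multiple of $R\log(y-1)$ to $\Psi_2$. It drops out of this condition because $T_j$ is symmetric.

Formula (4.4) holds at any distance from extremality. The radial integrals do not depend on $m$, so the shift is a constant plus a multiple of $m^2$.

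### 4.2 The near-extremal limit

We let $\varrho\to0$ at fixed $M$, $\eta$, $n$ and $\mu$. We take $\eta>\mu M$, so that the modes near $\omega=\eta/r_+$ radiate to infinity. Define

$$
\nu_j=\sqrt{(j+\tfrac12)^2-n^2-\eta^2+\mu^2M^2},\qquad \nu=\nu_j,\qquad p=N+\tfrac12+\nu,
$$

where $N=0,1,2,\dots$ is the overtone number. We assume

$$
\nu>1,\qquad\text{and}\qquad \nu_{j'}^2>0,\quad \nu_{j'}-\nu\notin\mathbb Z\quad\text{for all }j'\ge|n|\text{ with }0<|j'-j|\le2 . \tag{4.5}
$$

These conditions hold for all sufficiently large $j$. They also hold, for example, for $\mu=0$, $\eta=n=\frac12$ and $j=\frac32$. Note that $\nu<J$.

Write $\omega=\eta/r_++\kappa(\eta+w)$, so that $\alpha=-i(w+\eta)$, and put $\gamma=-i(w-\eta)$. At fixed $y$ and $w$ we have $h/\kappa\to-(y-1)$ and

$$
T_{j'}\to T^0_{j'}=\nu_{j'}^2-\tfrac14-\mathcal C,\qquad
\mathcal C=\partial_y(y^2-1)\partial_y-\frac{\alpha^2}{2(y-1)}+\frac{\gamma^2}{2(y+1)} . \tag{4.6}
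$$

The Appendix proves that, under (4.5), there is a frequency $\omega_0$ with $w\to-ip$. It also proves that the integrals in (4.4), rescaled by the appropriate powers of $\kappa$, converge to those of (4.6). Here we evaluate the limits.

At $w=-ip$ we have $\alpha=-p-i\eta$ and $\gamma=-p+i\eta$. Let $P_k$ be the monic Jacobi polynomials with parameters $(\alpha,\gamma)$, and for $0\le k\le N+1$ set

$$
R_k=(y-1)^{\alpha/2}(y+1)^{\gamma/2}P_k(y),\qquad \ell_k=k-p .
$$

The Jacobi equation and recurrence relation [14] give

$$
\mathcal CR_k=\ell_k(\ell_k+1)R_k,\qquad yR_k=R_{k+1}+B_kR_k+c_kR_{k-1},\qquad
c_k=\frac{(\ell_k^2-p^2)(\ell_k^2+\eta^2)}{\ell_k^2(4\ell_k^2-1)} . \tag{4.7}
$$

The value of $B_k$ will not matter. The limiting QNM is $R_N$, for which $\ell_N=-\nu-\frac12$.

Since $\nu>1$, every $R_k\sim y^{\ell_k}$ with $k\le N+1$ is square integrable at infinity. The eigenvalues in (4.7) are distinct, so these functions are orthogonal. The recurrence then gives

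$$
\langle R_k,R_k\rangle=c_k\langle R_{k-1},R_{k-1}\rangle,\qquad
\langle R_0,R_0\rangle=2^{1-2p}\,\frac{\Gamma(\alpha+1)\Gamma(2p-1)}{\Gamma(-\gamma)} . \tag{4.8}
$$

For $k=N+1$ and $\nu=\frac32$ the first relation follows by continuity in $\nu$. The second is a beta integral. None of $c_1,\dots,c_N$ vanishes, so $\langle R_N,R_N\rangle\ne0$.

For the denominator of (4.4), we differentiate $T^0_jR_N=0$ with respect to $\lambda_j$ along $w=-i(N+\frac12+\nu)$ and pair the result with $R_N$. Since $dw/d\lambda_j=-i/2\nu$,

$$
\langle R_N,\partial_wT^0_jR_N\rangle=-2i\nu\,\langle R_N,R_N\rangle\ne0 . \tag{4.9}
$$

In particular, $\omega_0$ is simple for small $\varrho$.

For the numerator, $(y-1)R_N$ is a combination of $R_N$ and $R_{N\mp1}$. Label the last two by $v=\pm\nu$, and put $D_v=1+2v$. The operator $T^0_{j'}$ acts as $d_x$ on $R_N$, so this component cancels in $I_x$. On $R_{N\mp1}$ it acts as $d_x-D_v=2(x-v)\ne0$.

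By (4.8), the components $R_{N\mp1}$ carry the weights $c_{(\nu)}=c_N$ and $c_{(-\nu)}=c_{N+1}$. Inserting $\ell_N$ and $\ell_{N+1}$ into (4.7) gives

$$
D_v\,c_{(v)}=Z(v;p^2,-\eta^2), \tag{4.10}
$$

with the same function $Z$ as in the angular problem. Therefore

$$
\frac{I_x}{\kappa^2\langle R,R\rangle}\ \to\ \sum_{v=\pm\nu}c_{(v)}\Big(1-\frac{d_x}{d_x-D_v}\Big)=\sum_{v=\pm\nu}\frac{Z(v;p^2,-\eta^2)}{2(v-x)} . \tag{4.11}
$$

We now combine (4.4), (4.9) and (4.11), using $\partial_\omega=\kappa^{-1}\partial_w$.

*Under (4.5), for each $N$ and all sufficiently small $\kappa$, there is a QNM with expansion $\omega=\omega_0+b^2\omega_2+O(b^3)$. Its coefficients satisfy*

$$
\omega_0=\frac{\eta}{r_+}+\kappa\,(\eta-ip)+o(\kappa), \tag{4.12}
$$

$$
\boxed{\ \omega_2=-\frac{i\kappa^3}{4\nu}\sum_{x=\pm J}\ \sum_{v=\pm\nu}\frac{Z(x;m^2,n^2)\,Z(v;p^2,-\eta^2)}{v-x}+o(\kappa^3).\ } \tag{4.13}
$$

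Equation (4.12) is the known family of weakly damped modes [15], written with the monopole eigenvalue $\lambda_j$. Equation (4.13) is its leading NC correction.

For $N=0$ the term $v=\nu$ vanishes, and we obtain

$$
\omega_2=i\kappa^3\frac{(\nu-\frac12)^2+\eta^2}{\nu(\nu-1)(2\nu-1)(2j+1)}
\left[\frac{\big((j+1)^2-m^2\big)\big((j+1)^2-n^2\big)}{(j+1)(2j+3)(J+\nu)}+\frac{(j^2-m^2)(j^2-n^2)}{j(2j-1)(J-\nu)}\right]+o(\kappa^3). \tag{4.14}
$$

The second fraction in the bracket is absent for $j=|n|$.

Because $1<\nu<J$, the prefactor of $i\kappa^3$ is positive and strictly decreasing in $m^2$. The twist therefore lengthens the lifetime of the lowest mode of this family, by a different amount for each $|m|$. For $b\neq0$, the $2j+1$ degenerate modes split into $\lfloor j\rfloor+1$ levels.

## 5 Discussion and final remarks

The angular twist acts on the scalar spectrum only through the field $\epsilon\,dC$. A nonzero effect needs both $\mathbf E\cdot\mathbf B\neq0$ and $\epsilon\neq0$.

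The first condition fails for the electric RN black hole and holds for the two backgrounds of Sections 3.3 and 4. The second holds if the potential is fixed as in [2]. If the NC Maxwell equations are imposed instead, it holds for every charged species with $q\neq q_0$. In a theory with several different charges, at most one of them is exempt. For a single field with $q=q_0$ there is no effect on any of the backgrounds considered here.

Where the effect exists, it resembles a quadratic Stark effect: it is even in $a$, and on the dyonic hole the modes $m$ and $-m$ stay degenerate. Near extremality it changes the damping rate at leading order, by a relative amount proportional to $(b\kappa)^2$.

Sections 2 and 3 involve no expansion in $a$. Section 4 treats $a$ as a formal parameter, as the SW construction does. We have computed the coefficient of $a^2$ and its limit as $\kappa\to0$, but we have not proved that the series converges.

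Formula (4.4) does not require (4.5), but the closed form does. Its pole at $\nu=1$ marks the point at which the integrals cease to be dominated by the near-horizon region. Their evaluation for smaller or imaginary $\nu$ remains open. We have also kept the metric fixed throughout.

## Appendix A. Estimates for the near-extremal limit

Fix $j'$ with $|j'-j|\le2$, and write $\nu'=\nu_{j'}$. Let $w$ range over a small closed disc about $-ip$, on which $\alpha$ stays away from the real axis. The exact operator is

$$
T_{j'}=-\partial_y(y^2-1)\partial_y+\lambda_{j'}-U,\qquad
U=r^2\Big[\frac{\big(\omega(y-1)+(w+\eta)/r_+\big)^2}{y^2-1}-\mu^2\Big], \tag{A.1}
$$

with $r=r_++i\varrho s$ on the ray. On bounded parts of the ray, after the factor $(y-1)^{\alpha/2}$ is removed, its coefficients are analytic in $(\varrho,w)$, including at $\varrho=0$.

**A uniform bound.** With $u=\log s$ and $\chi=(y+1)^{1/2}\Phi$, the equation $T_{j'}\Phi=F$ becomes

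$$
-\chi_{uu}+W\chi=\tilde F,\qquad \tilde F=\frac{(y-1)F}{(y+1)^{1/2}},\qquad W=\frac14-\frac1{(y+1)^2}+\frac{y-1}{y+1}(\lambda_{j'}-U).
$$

Put $k_0^2=\eta^2/M^2-\mu^2>0$. For $s\ge1$, (A.1) gives

$$
W=\nu'^2-2ik_0^2M\varrho s+k_0^2\varrho^2s^2+O\big((s^{-1}+\varrho)(1+\varrho^2s^2)\big).
$$

Choose $0<\nu_1<\nu'$. There are then $S$ and $\varrho_0$ such that $\operatorname{Re}W\ge\nu_1^2$ for $s\ge S$ and $0\le\varrho\le\varrho_0$. In that range $|\chi|_{uu}\ge\nu_1^2|\chi|-|\tilde F|$ wherever $\chi\ne0$. Every bounded solution therefore satisfies

$$
|\chi(s)|\le|\chi(S)|\,(s/S)^{-\nu_1}+\nu_1^{-2}\sup_{s\ge S}|\tilde F| . \tag{A.2}
$$

Indeed, for any $\delta>0$, the left side minus the right side minus $\delta s^{\nu_1}$ cannot have a positive maximum.

**The frequencies.** For $\varrho>0$, the homogeneous solution with bounded $\chi$ is the outgoing one, which is analytic in $w$. For $\varrho=0$, it is the solution that behaves as $y^{-1/2-\nu'}$. By (A.2) it can be normalized by $\chi(S)=1$, and it is then bounded uniformly in $\varrho$ and $w$.

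As $\varrho\to0$, the equation makes these solutions precompact on bounded intervals, together with their derivatives. Every limit is the unique normalized bounded solution at $\varrho=0$. The Wronskian $E_\varrho(w)$ with the ingoing Frobenius solution therefore converges uniformly to $E_0(w)$.

At $\varrho=0$ the ingoing solution is

$$
(y-1)^{\alpha/2}(y+1)^{\gamma/2}\,{}_2F_1\big(\tfrac12-\nu'-iw,\ \tfrac12+\nu'-iw;\ 1+\alpha;\ \tfrac{1-y}2\big).
$$

Up to a nonvanishing factor, $E_0$ is the coefficient of $y^{-1/2+\nu'}$ in this solution [14]:

$$
E_0(w)\propto\frac{\Gamma(1+\alpha)\,\Gamma(2\nu')}{\Gamma(\frac12+\nu'-iw)\,\Gamma(\frac12+\nu'-i\eta)} .
$$

For $j'=j$ it has a simple zero at $w=-ip$. For the other $j'$ it is nonzero there, by (4.5).

By Hurwitz's theorem, $T_j$ has exactly one frequency near $w=-ip$ for small $\varrho$, and its $w$ tends to $-ip$. This proves (4.12). The Wronskians of the neighbouring multipoles stay bounded away from zero at this frequency, as Section 4.1 requires.

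Suitably normalized, the mode $R$ converges to $R_N$ on bounded parts of the ray. By (A.2),

$$
|R|\le\text{const}\cdot s^{-1/2-\nu_1}\qquad(s\ge S),
$$

where we now fix $1<\nu_1<\nu$.

**The integrals.** On the ray, $|h|/\kappa=s\,r_+/|r|\le s$. For $j'=j\pm1$ let $\Phi=T_{j'}^{-1}(hR/\kappa)$. The corresponding source satisfies $|\tilde F|\le\text{const}\cdot s^{1-\nu_1}$, so it is uniformly bounded.

We build $\Phi$ from two particular solutions. On $s\le S$ we take a Frobenius solution, which converges as $\varrho\to0$. On $s\ge S$ we take the decaying solution with $\chi(S)=0$, which is uniformly bounded by (A.2) applied to the multipole $j'$. Their mismatch at $S$ is removed by adding ingoing and outgoing homogeneous solutions. The coefficients of these are bounded, because the Wronskian stays away from zero. Hence

$$
|\Phi|\le\text{const}\cdot s^{-1/2}\qquad(s\ge S).
$$

Every limit of $\Phi$ as $\varrho\to0$ is an ingoing solution of $T^0_{j'}\Phi=-(y-1)R_N$ with bounded $\chi$. Such a solution is unique because $E_0\ne0$. The combination of $R_{N-1}$, $R_N$ and $R_{N+1}$ used in Section 4.2 is ingoing, and its $\chi$ is $O(s^{1-\nu})$. It is therefore the limit.

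Finally, $|\partial_wU|\le\text{const}\cdot s^2$ for $s\ge S$. The three integrands

$$
(hR/\kappa)^2,\qquad (hR/\kappa)\,\Phi,\qquad R\,\partial_wT_jR
$$

are thus bounded by multiples of $s^{1-2\nu_1}$, $s^{-\nu_1}$ and $s^{1-2\nu_1}$, respectively. All three are integrable because $\nu_1>1$. The finite parts at $y=1$ converge because the analytic factors converge and $\alpha$ stays away from the integers. Dominated convergence now gives the limits used in Section 4.2.
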